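\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pty}[thm]{Property}
\newtheorem{csq}[thm]{Consequence}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
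\newcommand{\Fg}{\textup{\textbf{(Fg)}}}
\newcommand{\C}[1]{\textup{\textbf{(C#1)}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Detecting (Fg) in the Yoneda algebra]{Detecting \textbf{(Fg)} in the graded centre of the Yoneda algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a finite dimensional algebra satisfies Condition \Fg, then its Yoneda algebra is a finitely generated module over its graded centre, and this centre is Noetherian. We prove the converse for all algebras with separable semisimple quotient in positive characteristic. Over any field, we prove it for all monomial algebras and all $(D,A)$-stacked algebras, and for these the centre need not be assumed Noetherian. Moreover, a monomial algebra satisfies \Fg\ precisely when its Yoneda algebra is Noetherian. In characteristic zero, the converse fails for a local algebra of dimension $6$, and there is a local algebra of dimension $100$ whose Yoneda algebra is graded commutative but not finitely generated.
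\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be a finite dimensional algebra over a field $K$, with radical $\rrad$ and Yoneda algebra $E(\Lambda)=\Ext^*_\Lambda(\Lambda/\rrad,\Lambda/\rrad)$. The support varieties of Snashall and Solberg \cite{SS} behave much like those of a finite group under the following hypothesis from \cite{EHSST}:
\begin{center}
\Fg\quad
\begin{minipage}{0.8\linewidth}
$E(\Lambda)$ is a finitely generated module over some commutative Noetherian graded subalgebra of $\HH^*(\Lambda)$ that contains $\HH^0(\Lambda)$.
\end{minipage}
\end{center}
The Yoneda algebra is usually far more accessible than the Hochschild cohomology ring, so one would like to read \Fg\ off from $E(\Lambda)$ and its graded centre $Z_{\mathrm{gr}}(E(\Lambda))$. We keep the labels used by Jawad, Snashall and Taillefer \cite{JST} for the conditions in question.
\begin{enumerate}[\bfseries(C1)]
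\item Condition \Fg\ holds.
\item The relations of $\Lambda$ satisfy the combinatorial Condition~\ref{cond:comb}. (This applies only to $(D,A)$-stacked monomial algebras.)
\item The ring $Z_{\mathrm{gr}}(E(\Lambda))$ is Noetherian, and $E(\Lambda)$ is a finitely generated module over it.
\item The module $E(\Lambda)$ over $Z_{\mathrm{gr}}(E(\Lambda))$ is finitely generated.
\end{enumerate}

Erdmann and Solberg \cite{ES} showed that \C1 implies \C3, and that the two are equivalent for Koszul algebras. Briggs and G\'elinas \cite{BG} identified the image of $\HH^*(\Lambda)$ in $E(\Lambda)$ with the $A_\infty$-centre. For $d$-Koszul algebras they showed that this image contains the even part of the graded centre, which gives the same equivalence. Haugland and Sand\o y \cite{HS} obtained an analogue for higher Koszul algebras by proving a formality theorem. Dotsenko, G\'elinas and Tamaroff \cite{DGT} proved that a monomial algebra satisfies \Fg\ if, and only if, it is Gorenstein. Finally, the main theorem of \cite{JST} states that \C1--\C4 are equivalent for a $(D,A)$-stacked monomial algebra, provided that $K$ is algebraically closed, $\car K\neq2$, and either $A=1$ or $D\neq2A$.

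Our purpose is to find out how far these equivalences extend. The results are as follows.

\begin{mainthm}
Let $\Lambda$ be a finite dimensional $K$-algebra such that $\Lambda/\rrad$ is separable.
\begin{enumerate}[\upshape(a)]
\item If $\car K>0$, then \C1 and \C3 are equivalent.
\item If $\Lambda$ is $(D,A)$-stacked, monomial or not, then \C1, \C3 and \C4 are equivalent.
\item In all cases, \C3 implies that $\Lambda$ is Gorenstein.
\item If $\Lambda$ is any monomial algebra, then each of \C1, \C3 and \C4 is equivalent to $E(\Lambda)$ being left and right Noetherian. So is \C2 when $\Lambda$ is also $(D,A)$-stacked, including when $D=2A$.
\item Over every field of characteristic zero, there is an algebra that satisfies \C3 but not \C1, and there is one that satisfies \C4 but not \C3.
\end{enumerate}
\end{mainthm}

Thus the Erdmann--Solberg criterion holds for all such algebras over $K$ exactly when $\car K>0$. One implication is left undecided, namely \C4$\Rightarrow$\C3 for arbitrary algebras in positive characteristic. Since a local Hopf algebra has a graded commutative Yoneda algebra, this implication would include the finite generation conjecture of \cite{EO} for local Hopf algebras in positive characteristic.

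The proof of (a) removes a finite number of obstructions by taking $p$-th powers. This device is not new. The closest precedent we know is Shamir's work \cite{Sh} on the Hochschild cohomology of coconnective differential graded algebras; see also \cite{NWW}. The radical filtration that we use was studied in \cite{BG}. In (d), we rely on \cite{DGT} to pass from the Gorenstein property to \Fg. The main difficulty there is that the Yoneda algebra of a monomial algebra need not be finitely generated. Graph-theoretic criteria for it to be Noetherian were given in \cite{GSSZ} for quadratic relations and in \cite{CKKM} for quivers with one vertex. The parity arguments for factorising overlaps, and the use of K\"onig's lemma, have counterparts in \cite{CKKM}.

Section~\ref{sec:background} collects the background. In Section~\ref{sec:lifting} we lift powers of central elements to Hochschild cohomology and deduce (a) and (b). Parts (c) and (d) are proved in Section~\ref{sec:monomial}, and the examples for (e) are constructed in Section~\ref{sec:examples}.

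\subsubsection*{General assumptions.}
The field $K$ is arbitrary unless stated otherwise. The algebra $\Lambda$ is finite dimensional and, without loss of generality, indecomposable. We assume that $S=\Lambda/\rrad$ is separable over $K$; this is automatic if $K$ is perfect or if $\Lambda=K\cQ/I$ with $I$ admissible. We write $E=E(\Lambda)$ and $Z=Z_{\mathrm{gr}}(E)$, and $|x|$ denotes the cohomological degree of $x$. Modules are left modules, paths are read from left to right, and Noetherian means left and right Noetherian. None of the conditions above depends on the choice of side.

\section{Some background on Hochschild cohomology and the Yoneda algebra}\label{sec:background}

\subsection{Hochschild cochains}

By the Wedderburn--Malcev theorem we may regard $S$ as a subalgebra of $\Lambda$ complementary to $\rrad$. For a finite dimensional $\Lambda$-bimodule $M$, the Hochschild cohomology $H^*(M)=\HH^*(\Lambda,M)$ is computed by the complex
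\[ C^n(M)=\Hom_{S^e}(\rrad^{\otimes_Sn},M) \]
with the usual differential $d$. The functor $C^*(-)$ is exact. A bimodule map $M\otimes_\Lambda M'\to M''$ induces a cup product $C^*(M)\otimes C^*(M')\to C^*(M'')$ that satisfies the Leibniz rule.

We identify $E$ with the algebra $H^*(\End_KS)$. The action of $\HH^*(\Lambda)$ on $E$ is through the homomorphism $\varphi\colon\HH^*(\Lambda)\to E$ induced by $\Lambda\to S\to\End_KS$, and the image of $\varphi$ lies in $Z$ by \cite{SS}. When $\Lambda$ and $M$ are graded, a cochain has \emph{weight} $w$ if it lowers degrees by $w$.

\begin{lem}\label{lem:central}
The map $H^*(S)\to E$ is injective and its image contains $Z$. If $z\in Z$ has even degree and $M$ is a bimodule with $\rrad M=0=M\rrad$, then $z\lambda=\lambda z$ for all $\lambda\in H^*(M)$.
\end{lem}

\begin{proof}
The centraliser of $E^0=\End_\Lambda S$ in $\End_KS$ is $S$. Hence $C^*(S)$ is the centraliser of $E^0$ in $C^*(\End_KS)$. Since $E^0$ is separable, taking centralisers is exact, and so $H^*(S)$ is the centraliser of $E^0$ in $E$. This proves the first claim.

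The second claim holds for $M=\End_KS$ by the definition of $Z$. This $S$-bimodule is free of rank one and $S^e$ is semisimple, so any $M$ as in the statement is a summand of a direct sum of copies of it. The cup product is natural in $M$, and the claim follows.
\end{proof}

\subsection{The finiteness conditions}

The following arguments are standard; compare \cite{ES}. We give them to make clear that they need no hypothesis on $K$.

\begin{lem}\label{lem:formal}
\begin{enumerate}[\upshape(1)]
\item Condition \C1 implies \C3.
\item If \C3 holds, then $E$ is a finitely generated module over a subalgebra $K[z_1,\dots,z_r]$, where the $z_i\in Z$ have positive even degrees. In particular, $E$ is Noetherian.
\item If $E$ is a finitely generated algebra, then \C4 implies \C3.
\item If every element of $Z$ of positive even degree has a power in the image of $\varphi$, then \C3 implies \C1.
\end{enumerate}
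\end{lem}

\begin{proof}
(1) If $H$ is a subalgebra as in \Fg, then $\varphi(H)\subseteq Z\subseteq E$ and $E$ is a Noetherian $H$-module.

(2) The algebra $Z$ is generated by the finite dimensional algebra $Z^0$ and a finite set of homogeneous generators of the ideal $Z^{>0}$. Take the $z_i$ to be the squares of these generators.

(3) This is the Artin--Tate argument. Choose homogeneous algebra generators $x_i$ of $E$ and homogeneous $Z$-module generators $g_j$, one of which is $1$. Write $x_ig_j=\sum_kz_{ijk}g_k$ with $z_{ijk}\in Z$ homogeneous. The $z_{ijk}$ generate a Noetherian subalgebra $Z'$. The space $\sum_kZ'g_k$ is a left ideal that contains $1$, so it equals $E$. Thus $E$ and $Z$ are Noetherian $Z'$-modules.

(4) Lift a power of each $z_i$ in (2) to a homogeneous element of $\HH^*(\Lambda)$. Together with $\HH^0(\Lambda)$, these lifts generate a subalgebra as required in \Fg.
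\end{proof}

\subsection{Overlaps and the Ext algebra of a monomial algebra}\label{subsec:overlaps}

Let $\Lambda=K\cQ/I$ be monomial, and let $\rho$ be the minimal set of paths that generates $I$. The elements of $\rho$ are the \emph{relations}. We describe the sets of overlaps $\R^n$ of \cite{GHZ} in terms of positions along a path.

Let $W=a_1a_2\cdots$ be a non-trivial path, either finite or infinite to the right, and put $W[i,j]=a_{i+1}\cdots a_j$. Let $f(i)$ be the least $j$ such that $W[i,j]\in I$, with $f(i)=\infty$ if there is none, and put $f(\infty)=\infty$. The function $f$ is non-decreasing. If $W$ is infinite, then $f(i)$ is finite for every integer $i\geq0$, because $\Lambda$ is finite dimensional. Define
\[ s_0=0,\qquad s_1=1,\qquad s_{n+2}=f(s_n). \]
This sequence is non-decreasing, and $s_n=s_{n+1}$ implies $s_{n+2}=s_{n+3}$.

\begin{dfn}
If $s_0<s_1<\dots<s_{n+1}$, then the prefix $\gamma_n(W)=W[0,s_n]$ is a \emph{chain of degree $n$}. The set of chains of degree $n$ is $\R^n$, where $\R^0$ is the set of all vertices. A \emph{ray} is an infinite path whose sequence $(s_n)$ is strictly increasing.
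\end{dfn}

For $n\geq1$ it is enough to check that $s_{n-1}<s_n<s_{n+1}$, and the condition depends only on the prefix $W[0,s_n]$. We have $\R^1=\cQ_1$ and $\R^2=\rho$. Each $\R^n$ is finite, and a path has at most one prefix in $\R^n$. The chains therefore form a forest under the prefix order, with $\R^n$ as its $n$-th level. Its infinite branches correspond to the rays.

\begin{pty}[\cite{GHZ,GZ}]
The set $\R^n$ indexes a basis of $E^n$. The product of $\gamma\in\R^m$ and $\gamma'\in\R^n$ is, up to sign, the concatenation $\gamma\gamma'$ if this lies in $\R^{m+n}$, and is zero otherwise.
\end{pty}

The signs will play no role. For chains, the notation $\gamma\cdot\gamma'$ will stand for the path $\gamma\gamma'$ together with the assertion that the product in $E$ is non-zero.

\begin{csq}\label{csq:factor}
Let $\gamma$ be a chain of degree $k\geq1$.
\begin{enumerate}[\upshape(1)]
\item If $U$ and $\gamma U$ are rays, then $\gamma_{k+j}(\gamma U)=\gamma\cdot\gamma_j(U)$ for every even $j$.
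\item Suppose that $\gamma U$ has a prefix $\gamma\cdot\gamma'$ with $|\gamma'|$ odd. If $\gamma U$ is a ray, then so is $U$. If $\gamma U$ is a chain, then so is $U$, and $\gamma U=\gamma\cdot U$.
\end{enumerate}
\end{csq}

\begin{proof}
Let $(s_n)$ be the sequence of $\gamma U$, and let $(t_j)$ be the sequence of $U$, with positions measured in $\gamma U$. Then $t_0=s_k$, $t_1\leq s_{k+1}$ and $t_{j+2}=f(t_j)$. Hence
\begin{equation}\label{eq:compare}
t_j\leq s_{k+j}\quad\text{for all $j$, with equality when $j$ is even.}
\end{equation}
This gives (1). In (2), put $m=|\gamma'|$. We have $t_0<\dots<t_m=s_{k+m}$. As $m$ is odd, it follows that $t_j=s_{k+j}$ for all $j\geq m-1$, and both claims follow.
\end{proof}

\section{Characterisations of \textbf{(Fg)} by the graded centre}\label{sec:lifting}

\subsection{Algebras over a field of positive characteristic}

\begin{thm}\label{thm:charp}
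Suppose that $\car K=p>0$ and that $\rrad^L=0$. If $z\in Z$ has even degree, then $z^{p^{L-1}}$ lies in the image of $\varphi$. Consequently, \C1 and \C3 are equivalent.
\end{thm}

\begin{proof}
We show by induction on $k$ that $y=z^{p^{k-1}}$ lifts to $H^*(\Lambda/\rrad^k)$. For $k=1$ this is Lemma~\ref{lem:central}. Suppose that it holds for $k$, and put $J=\rrad^k/\rrad^{k+1}$.

Choose a cochain $u\in C^*(\Lambda/\rrad^{k+1})$ whose image in $C^*(\Lambda/\rrad^k)$ is a cocycle lifting $y$. Then $du$ is a cocycle in $C^*(J)$; let $\lambda\in H^*(J)$ be its class. We have
\[ d(u^p)=\sum_{i=0}^{p-1}u^i\,(du)\,u^{p-1-i}\in C^*(J). \]
Since $\rrad$ annihilates $J$ on both sides, the factors $u$ act on $du$ through their images in $C^*(S)$. By Lemma~\ref{lem:central}, the class of $d(u^p)$ in $H^*(J)$ is therefore
\[ \sum_{i=0}^{p-1}y^i\lambda y^{p-1-i}=p\,y^{p-1}\lambda=0. \]
So $d(u^p)=dv$ for some $v\in C^*(J)$, and $u^p-v$ is a cocycle that lifts $y^p$.

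The case $k=L$ is the first assertion, and the second follows from Lemma~\ref{lem:formal}.
\end{proof}

\begin{corollary}\label{cor:invariance}
In positive characteristic, if two algebras have isomorphic graded Yoneda algebras and one of them satisfies \Fg, then so does the other.
\end{corollary}

\subsection{Eventually pure algebras}

\begin{dfn}
Let $\Lambda=\bigoplus_{i\geq0}\Lambda_i$ be graded with $\Lambda_0=S$. We call $\Lambda$ \emph{eventually pure} if, for all sufficiently large $n$, the $n$-th term of the minimal graded projective resolution of $S$ is generated in a single degree $\delta(n)$.
\end{dfn}

The $(D,A)$-stacked algebras of \cite{GS,LS}, where $D>A\geq1$, are the length graded algebras $K\cQ/I$ for which this holds for all $n$, with $\delta(2k)=kD$ and $\delta(2k+1)=kD+A$ for $k\geq1$. The case $A=1$ is that of $D$-Koszul algebras.

\begin{thm}\label{thm:pure}
Let $\Lambda$ be eventually pure. Then every element of $Z$ of positive even degree has a power in the image of $\varphi$. Consequently, \C1 and \C3 are equivalent.
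\end{thm}

\begin{proof}
Let $z\in Z^n$ with $n>0$ even. We may assume that $z$ is not nilpotent, so that all the $E^m$ are non-zero. Replacing $z$ by a power, we may also assume that $E^m$ is concentrated in weight $\delta(m)$ for all $m\geq n$. Put $w=\delta(n)$. Then $\delta(kn)=kw$ for $k\geq1$, because $z^k\neq0$.

The integers $a_k=\delta(kn+1)-\delta(kn)$ are positive and bounded by the top degree of $\Lambda$, since the resolution is minimal. Hence $a_{2k}\leq a_k$ for some $k$. Replacing $z$ by $z^k$, we may assume that $a_2\leq a_1$. Put $a=a_1$.

Let $M_h=\Lambda_{\geq h}/\Lambda_{>h}$. As in the proof of Lemma~\ref{lem:central}, $M_h$ is a summand of a sum of copies of $\End_KS$ placed in degree $h$. So $H^m(M_h)$ is concentrated in weight $\delta(m)-h$ for $m\geq n$. Writing weights as subscripts, we obtain
\begin{equation}\label{eq:vanish}
H^{n+1}(M_h)_w=0\quad\text{for }h<a,\qquad H^{2n+1}(M_h)_{2w}=0\quad\text{for }h>a.
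\end{equation}
By the second equality, it is enough to lift $z^2$ to $H^{2n}(\Lambda/\Lambda_{>a})_{2w}$.

Put $R=\Lambda/\Lambda_{>a}$ and $J=M_a\subseteq R$. There are two algebra maps from $\Lambda$ to $R$: the projection $\pi_1$, and the composite $\pi_0\colon\Lambda\to S\subseteq R$. Let $R_{ij}$ be the bimodule $R$ on which $\Lambda$ acts through $\pi_i$ on the left and through $\pi_j$ on the right. Multiplication gives bimodule maps $R_{ij}\otimes_\Lambda R_{jl}\to R_{il}$. Each $R_{ij}$ is filtered by degree, with the same factors $M_0=S,M_1,\dots,M_a=J$.

By the first equality in \eqref{eq:vanish}, $z$ lifts to $H^n(R_{ij}/J)_w$. So there are cochains $u\in C^n(R_{01})$ and $v\in C^n(R_{10})$ of weight $w$, whose images in $C^n(S)$ represent $z$, such that $du$ and $dv$ lie in $C^{n+1}(J)$. Let $\lambda,\mu\in H^{n+1}(J)$ be the classes of $du$ and $dv$.

The coboundaries of $uv\in C^{2n}(R_{00})$ and $vu\in C^{2n}(R_{11})$ lie in $C^{2n+1}(J)$. Their classes in $H^{2n+1}(J)$ are
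\[ \lambda z+z\mu\qquad\text{and}\qquad\mu z+z\lambda \]
respectively, and these are equal by Lemma~\ref{lem:central}. The first class is zero, because it vanishes in $H^{2n+1}(R_{00})$ and $J$ is a direct summand of the bimodule $R_{00}$. Hence so is the second. We can therefore correct $vu$ by an element of $C^{2n}(J)_{2w}$ to obtain a cocycle in $C^{2n}(R_{11})_{2w}$ that lifts $z^2$.

The last assertion follows from Lemma~\ref{lem:formal}.
\end{proof}

Leader and Snashall \cite{LS} proved that the Yoneda algebra of a $(D,A)$-stacked algebra is generated in degrees at most $3$. With Lemma~\ref{lem:formal}(3), this gives the following.

\begin{corollary}
For every $(D,A)$-stacked algebra over any field, \C1, \C3 and \C4 are equivalent.
\end{corollary}

\section{Extension to arbitrary monomial algebras}\label{sec:monomial}

\subsection{Conditions that are sufficient for $\Lambda$ to be Gorenstein}

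In this subsection $\Lambda$ need not be monomial.

\begin{thm}\label{thm:gorenstein}
Suppose that \C3 holds, or that $E$ is Noetherian and the sequence $(\dim_KE^n)$ is bounded. Then $\Lambda$ is Gorenstein.
\end{thm}

Let $\mathcal T$ be the bounded derived category of finite dimensional $\Lambda$-modules, which is generated by $S$ as a thick subcategory. Write $\Hom^*(X,Y)=\bigoplus_i\Hom_{\mathcal T}(X,Y[i])$. An element $z\in E^n$ acts by composition on $\Hom^*(S,X)$ and on $\Hom^*(X,S)$. We call such a space \emph{$z$-torsion} if each of its elements is annihilated by a power of $z$.

\begin{lem}\label{lem:torsion}
Let $z\in E^n$ with $n>0$. Suppose that $z\in Z$, or that $E$ is a finitely generated $K[z]$-module on each side. Then, for $X\in\mathcal T$, the space $\Hom^*(S,X)$ is $z$-torsion if, and only if, $\Hom^*(X,S)$ is.
\end{lem}

\begin{proof}
Let $C$ be a cone of $z\colon S\to S[n]$, and let $\mathcal C$ be the thick subcategory that it generates. Each of $\Hom^*(S,C)$ and $\Hom^*(C,S)$ is an extension of the kernel and the cokernel of multiplication by $z$ on one side of $E$. These kernels and cokernels are annihilated by $z$ under the first hypothesis, and are finite dimensional under the second. It follows that $\Hom^*(S,X)$ and $\Hom^*(X,S)$ are $z$-torsion for all $X\in\mathcal C$.

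Now suppose that $\Hom^*(S,X)$ is $z$-torsion. A morphism $S\to X[i]$ in the Verdier quotient $\mathcal T/\mathcal C$ has the form $gs^{-1}$, where $g\colon Y\to X[i]$ and $s\colon Y\to S$ are in $\mathcal T$ and $s$ has a cone $C'\in\mathcal C$. The map $S\to C'$ is annihilated by some $z^m$, so $z^m=st$ for some $t\colon S[-mn]\to Y$. The map $gt$ is also annihilated by a power of $z$. In $\mathcal T/\mathcal C$ the maps $z$ and $s$, and therefore $t$, are invertible, so $g$ becomes zero.

Since $S$ generates $\mathcal T$, the object $X$ is zero in $\mathcal T/\mathcal C$. Thus $X\in\mathcal C$, and $\Hom^*(X,S)$ is $z$-torsion. The converse is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
We may assume that $E$ is infinite dimensional, as otherwise $\Lambda$ has finite global dimension. We claim that $E$ is finitely generated on each side over a commutative subalgebra $P=K[z_1,\dots,z_r]$, where each $z_i$ satisfies a hypothesis of Lemma~\ref{lem:torsion}. Under \C3, this is Lemma~\ref{lem:formal}(2).

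In the other case, $E$ is a finitely generated algebra and its prime radical $\mathfrak n$ is a nilpotent graded ideal. Each $\mathfrak n^i/\mathfrak n^{i+1}$ is finitely generated on each side over $E/\mathfrak n$. So $E/\mathfrak n$ is a finitely generated semiprime algebra of Gelfand--Kirillov dimension one. By \cite{SSW}, such an algebra is a finitely generated module over its centre. This centre is a finitely generated graded algebra, by the Artin--Tate lemma, and its Hilbert function is bounded. By Noether normalisation it is a finitely generated module over $K[\bar z]$ for a homogeneous element $\bar z$ of positive degree. We take $P=K[z]$, where $z$ is a homogeneous lift of $\bar z$. This proves the claim.

As $P$ is Noetherian and $S$ generates $\mathcal T$, the $P$-modules $\Hom^*(S,X)$ and $\Hom^*(X,S)$ are finitely generated for every $X$. Let $\Lambda^\vee=\Hom_K(\Lambda,K)$. The spaces $\Hom^*(\Lambda,S)$ and $\Hom^*(S,\Lambda^\vee)$ are finite dimensional. By Lemma~\ref{lem:torsion}, $\Ext^*_\Lambda(S,\Lambda)$ and $\Ext^*_\Lambda(\Lambda^\vee,S)$ are $z_i$-torsion for all $i$, so they too are finite dimensional. Hence $\Lambda$ has finite injective dimension and $\Lambda^\vee$ has finite projective dimension.
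\end{proof}

\subsection{Conditions equivalent to \textbf{(Fg)} for a monomial algebra}

\begin{thm}\label{thm:monomial}
Let $\Lambda$ be a finite dimensional monomial algebra over any field. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item \C1 holds;
\item \C3 holds;
\item \C4 holds;
\item $E$ is Noetherian;
\item $\Lambda$ is Gorenstein.
\end{enumerate}
\end{thm}

The equivalence of (i) and (v) is the main theorem of \cite{DGT}. Most of our work goes into showing that \C4 forces $E$ to be a finitely generated algebra, and this takes three lemmas.

We call a chain a \emph{$Z$-chain} if it has a non-zero coefficient in some element of $Z$. Elements of $Z$ commute with the vertices, so every $Z$-chain is a closed path.

\begin{lem}\label{lem:Zchains}
\begin{enumerate}[\upshape(1)]
\item Let $\zeta$ be a $Z$-chain. A chain $\gamma\cdot\zeta$ can also be written $\zeta'\cdot\gamma$, where $\zeta'$ is a $Z$-chain with $|\zeta'|=|\zeta|$. Likewise, a chain $\zeta\cdot\gamma$ can be written $\gamma\cdot\zeta'$.
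\item If \C4 holds, there is an integer $N\geq2$ such that every chain has the form $\zeta\cdot g=g\cdot\zeta'$, where $\zeta$ and $\zeta'$ are $Z$-chains and $|g|\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in Z$ be a homogeneous element in which $\zeta$ occurs. Distinct paths have distinct concatenations with $\gamma$, so $\gamma\zeta$ occurs in $\gamma z=\pm z\gamma$. This proves the first half of (1), and the second half is symmetric. For (2), choose $N\geq 2$ such that the chains of degree at most $N$ generate $E$ over $Z$, and apply (1).
\end{proof}

If $W$ is a ray, we let $W_k$ be the infinite path such that $W=\gamma_k(W)W_k$.

\begin{lem}\label{lem:return}
Assume \C4. For every ray $W$, there is $k\geq1$ such that $W_k$ is a ray.
\end{lem}

\begin{proof}
Suppose not. Write $\gamma_n=\gamma_n(W)$, and let $v$ be the first vertex of $W$. For each $k$ with $1\leq k\leq N$, the sequence $(t_j)$ of $W_k$ satisfies $t_j=t_{j+1}$ for some $j=j(k)$. Fix $n>N+\max_kj(k)$. By \eqref{eq:compare}, these equalities are determined by the prefix $\gamma_n$. They prevent $\gamma_k$ from being followed by a chain of degree at least $j(k)$ in any path that begins with $\gamma_n$. Hence:
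\begin{equation}\label{eq:nofactor}
\text{no chain with prefix $\gamma_n$ has the form $g\cdot\gamma'$ with $1\leq|g|\leq N$.}
\end{equation}
By Lemma~\ref{lem:Zchains}(2), every chain with prefix $\gamma_n$ is a $Z$-chain, and so it ends at $v$.

Let $y$ be the shortest non-trivial suffix of $\gamma_{n+1}$ that starts at $v$, and let $\ell$ be its length. Then $y$ is a closed path that meets $v$ only at its ends. Since $\gamma_n$ ends at $v$, we have $s_n\leq s_{n+1}-\ell$.

We now let $f$ and $(s_i)$ refer to the infinite path $\gamma_{n+1}y^\infty$. This does not change $s_0,\dots,s_{n+1}$, and we still have $s_{n+1}<s_{n+2}$ because $\gamma_{n+1}$ is a chain. For $i\geq s_{n+1}-\ell$ we have $f(i+\ell)=f(i)+\ell$. Therefore
\[ s_{n+2}=f(s_n)\leq f(s_{n+1}-\ell)<f(s_{n+1})=s_{n+3}. \]
So the prefix of length $s_{n+2}$ is a chain. It ends at $v$, so $s_{n+2}=s_{n+1}+e\ell$ for some $e\geq1$. It follows that $s_{n+4}=s_{n+3}+e\ell$, and the prefix of length $s_{n+3}$ is a chain as well. It also ends at $v$, so $s_{n+3}=s_{n+1}+m\ell$ for some $m>e$. Thus $m\geq2$, the path $y^m$ is the shortest prefix of $y^\infty$ that lies in $I$, and
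\begin{equation}\label{eq:extend}
\gamma_{n+1}y^m\in\R^{n+3}.
\end{equation}

We claim that $y^m$ is a relation. For this, let $f$ refer to the path $X=y^\infty$, so that $f(j\ell)=(j+m)\ell$ for $j\geq0$. Fix $h$ with $2h\geq N+2$, and let $i$ be the largest position such that $f^h(i)=hm\ell$. Then $0\leq i<\ell$, and
\[ f^{h-1}(i+1)\leq f^{h-1}(\ell)=((h-1)m+1)\ell<f^h(i)<f^h(i+1). \]
Hence $X[i,hm\ell]$ is a chain of degree $2h$. By Lemma~\ref{lem:Zchains}(2), it has a suffix $\zeta$ that is a $Z$-chain of degree at least $2$. The path $\zeta$ is closed and ends at $v$, so it is a power of $y$. Like every chain of degree at least $2$, it begins with a relation, and this relation can only be $y^m$. The claim follows.

By \eqref{eq:extend}, we now have a chain $\gamma_{n+1}\cdot y^m$. Since $\gamma_{n+1}$ is a $Z$-chain, Lemma~\ref{lem:Zchains}(1) rewrites it as $y^m\cdot\zeta'$. As $|y^m|=2\leq N$, this contradicts \eqref{eq:nofactor}.
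\end{proof}

\begin{lem}\label{lem:split}
Assume \C4. Every ray has a prefix $\gamma\cdot\gamma'$ with $|\gamma|\geq1$ and $|\gamma'|$ odd.
\end{lem}

\begin{proof}
Let $W$ be a ray and write $\gamma_n=\gamma_n(W)$. Let $\Sigma(W)$ be the set of $k\geq1$ such that $W_k$ is a ray; it is non-empty by Lemma~\ref{lem:return}.

Let $k\in\Sigma(W)$. By Lemma~\ref{lem:Zchains}(2), $\gamma_{2N}(W_k)=\zeta\cdot g$ for a $Z$-chain $\zeta$ of degree $b$, where $1\leq b\leq2N$. By Consequence~\ref{csq:factor}(1), the product of $\gamma_k$, $\zeta$ and $g$ in $E$ is non-zero, and hence so is that of $\gamma_k$ and $\zeta$. Lemma~\ref{lem:Zchains}(1) then shows that $\gamma_b$ is a $Z$-chain and that
\begin{equation}\label{eq:commute}
\gamma_{k+b}=\gamma_k\cdot\zeta=\gamma_b\cdot\gamma_k.
\end{equation}

We first show that $\Sigma(W)$ contains an even number. If $k$ is odd, then $b\in\Sigma(W)$ by \eqref{eq:commute} and Consequence~\ref{csq:factor}(2). Suppose that $b$ is odd too. Consequence~\ref{csq:factor}(1) and Lemma~\ref{lem:Zchains}(1) give
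\[ \gamma_{b+2}=\gamma_b\cdot\gamma_2(W_b)=\gamma_2(W_b)\cdot\zeta' \]
with $|\zeta'|=b$. So $2\in\Sigma(W)$ by Consequence~\ref{csq:factor}(2).

This applies to every ray. If $k\in\Sigma(W)$ and $j\in\Sigma(W_k)$ is even, then $(W_k)_j=W_{k+j}$, so $k+j\in\Sigma(W)$. Thus $\Sigma(W)$ is infinite, and a single value of $b$ occurs in \eqref{eq:commute} for infinitely many $k$. For this value, $\gamma_b\gamma_k$ is a prefix of $W$ for arbitrarily large $k$, so $W=\gamma_bW$.

If $b$ is odd, then $\gamma_k\cdot\zeta$ is the required prefix. Suppose that $b=2c$, and put $\ell=s_b$. The function $f$ of $W$ commutes with translation by $\ell$, and $f^c(0)=\ell$. For $j\geq0$ we have
\[ s_{(j+1)b+1}=f^{jc}(s_{b+1})\geq f^{jc}(\ell+1)=\ell+s_{jb+1}
\qquad\text{and}\qquad s_{jb+1}<s_{jb+2}=j\ell+s_2. \]
The integers $s_{jb+1}-j\ell$ are therefore non-decreasing and bounded. For large $j$ we get $s_{(j+1)b+1}=\ell+s_{jb+1}$, that is, $\gamma_{(j+1)b+1}=\gamma_b\cdot\gamma_{jb+1}$. The last factor has odd degree.
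\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
By Lemma~\ref{lem:formal}, (i) implies (ii), and (ii) implies (iv). Clearly (ii) implies (iii). By \cite{DGT}, (v) implies (i).

Assume (iii). The chains that have no prefix of the kind in Lemma~\ref{lem:split} form a subforest with finite levels and no infinite branch. By K\"onig's lemma there are finitely many of them. By Consequence~\ref{csq:factor}(2), every other chain is a product of two chains of positive degree. So $E$ is a finitely generated algebra, and (ii) follows from Lemma~\ref{lem:formal}(3).

Assume (iv). The right ideal generated by a set of chains is spanned by chains that have a prefix in that set. Hence
\begin{equation}\label{eq:antichain}
\text{in every infinite set of chains, some member is a prefix of another.}
\end{equation}
Suppose that infinitely many chains have at least two immediate successors in the forest of chains. Applying K\"onig's lemma to these chains and their predecessors, we find an infinite branch that can be left at infinitely many different points. The first chains off the branch at these points contradict \eqref{eq:antichain}. So all but finitely many chains have at most one immediate successor, and $\dim_KE^n$ is bounded. Now (v) follows from Theorem~\ref{thm:gorenstein}.
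\end{proof}

\begin{example}
Both sides are needed in (iv). Let $\cQ$ consist of a loop $\alpha$ and an arrow $\beta$ from its vertex to a second vertex, and let $\rho=\{\alpha^2,\alpha\beta\}$. The chains of positive degree are the paths $\alpha^{n+1}$ and $\alpha^n\beta$ with $n\geq0$. So $E$ is finitely generated as a left $K[\alpha]$-module, and is left Noetherian. The chains $\alpha^n\beta$ violate \eqref{eq:antichain}, so \Fg\ fails.
\end{example}

\subsection{The combinatorial condition for $(D,A)$-stacked monomial algebras}

Let $\Lambda$ be a $(D,A)$-stacked monomial algebra. If its global dimension is finite, then all the conditions hold, \C2 being empty. As in \cite{JST}, we therefore assume that the global dimension is at least $4$. Then $D=dA$ for an integer $d\geq2$, by \cite[Proposition 3.3]{GS}.

A \emph{block} is a path of length $A$. Let $T=\alpha_1\cdots\alpha_n$ be a closed path made of $n=n_T\geq1$ distinct blocks. Put $\rho_T=\{\alpha_i\cdots\alpha_{i+d-1}\mid1\leq i\leq n\}$, with subscripts taken modulo $n$. We call $T$ a \emph{relation trail} if $\rho_T\subseteq\rho$. In these terms, \C2 reads as follows.

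\begin{cond}[{\cite[Condition 3.6 and Remark 3.7]{JST}}]\label{cond:comb}
For every relation trail $T$:
\begin{enumerate}[(1)]
\item if $n_T=1$, then $T^{d-1}\beta\notin\rho$ and $\beta T^{d-1}\notin\rho$ for all blocks $\beta\neq T$;
\item if $n_T\geq2$, then every relation whose first or last block is one of the $\alpha_i$ belongs to $\rho_T$.
\end{enumerate}
\end{cond}

\begin{corollary}
For all $D$ and $A$ and over any field, \C1, \C2, \C3 and \C4 are equivalent for a $(D,A)$-stacked monomial algebra.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:monomial}, it is enough to show that \C2 holds if, and only if, $E$ is Noetherian. Call a path \emph{tight} if it is a product of at least $d$ blocks, any $d$ consecutive ones of which form a relation. We use two facts that do not involve the field \cite[Consequences 3.3 and 3.4]{JST}. First, if two relations overlap, their starting points differ by a multiple of $A$ and the path that they cover is tight. Second, every chain of degree at least $2$ is tight.

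By the first fact, the relations in a tight path start exactly at the multiples of $A$ that leave room for them. Computing the sequence $(s_n)$, we see that for $n\geq2$ the set $\R^n$ consists of all tight paths of length $\delta(n)$. The first fact also allows us to \emph{splice}: if $P\alpha$ and $\alpha Q$ are tight and $\alpha$ is a block, then $P\alpha Q$ is tight.

Let $T$ be a relation trail with $n_T=1$, and let $R\neq T^d$ be a relation that begins with $T$. Then $T^{d-1}R$ is tight, so it contains a relation $T^{d-1}\beta$ with $\beta\neq T$. The same argument applies at the other end. So \C2 says that the conclusion of Condition~\ref{cond:comb}(2) holds for all relation trails, including those with $n_T=1$.

Suppose that \C2 fails, say because a relation $R\notin\rho_T$ begins with the first block of a relation trail $T$. By splicing, $T^{kd}R$ is a chain for every $k\geq1$. None of these chains is a prefix of another, because $R$ is not a prefix of $T^d$. So \eqref{eq:antichain} fails and $E$ is not right Noetherian. Symmetrically, a failure at the last block of a relation shows that $E$ is not left Noetherian.

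Suppose that \C2 holds. A sufficiently long chain $\gamma$ has a repeated block away from its ends. Hence $\gamma=PT\alpha_1Q$, where $T=\alpha_1\cdots\alpha_n$ has distinct blocks and each of $P$ and $Q$ has at least $d$ blocks. Repeated splicing shows that $PT^k\alpha_1Q$ is tight for all $k\geq1$, so $T$ is a relation trail. Applying \C2 one block at a time, in both directions, we find that $\gamma$ is a prefix of $T^\infty$, after a cyclic permutation of the blocks of $T$. The same argument shows that a relation trail is determined by its first block.

There are finitely many relation trails. Let $m$ be a common multiple of the numbers $dn_T$, and put $z=\sum_TT^{m/n_T}\in E^{2m/d}$. A sufficiently long chain $\gamma$ as above equals $T^{m/n_T}\cdot\gamma'$, where $\gamma'$ is again a tight prefix of $T^\infty$. By \C2, the other terms of $z$ have zero product with $\gamma'$, so $\gamma=\pm z\gamma'$. Thus $E$ is a finitely generated left $K[z]$-module. By symmetry it is also a finitely generated right $K[z]$-module, so it is Noetherian.
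\end{proof}

\section{Counterexamples in characteristic zero}\label{sec:examples}

In this section, $\car K=0$.

\subsection{Condition \C3 is not sufficient for \textbf{(Fg)}}

\begin{thm}\label{thm:six}
The local algebra
\[ \Lambda=K\langle a,b\rangle/(a^3,\ b^2,\ ba-ab-a^2b) \]
has dimension $6$, and its Yoneda algebra is isomorphic to that of $K[a,b]/(a^3,b^2)$. It satisfies \C3 but not \Fg.
\end{thm}

Let $B$ be a finite dimensional local algebra with residue field $K$, and let $\sigma$ be an automorphism of $B$. Let $\Lambda(B,\sigma)=B\oplus Bb$ be the algebra in which $b^2=0$ and $bt=\sigma(t)b$ for $t\in B$. It has a grading, the \emph{$b$-grading}, with $B$ in degree $0$ and $b$ in degree $1$.

\begin{lem}\label{lem:inner}
If $\Lambda(B,\sigma)$ satisfies \Fg, then $\sigma^n$ is inner for some $n\geq1$.
\end{lem}

\begin{proof}
The subalgebra $K[b]/(b^2)$ is a retract of $\Lambda(B,\sigma)$. Restriction therefore maps $E$ onto its Yoneda algebra $K[\eta]$, where $|\eta|=1$. By \Fg, $K[\eta]$ is a finitely generated module over the image of Hochschild cohomology. So there is a Hochschild cocycle $h$ of some degree $n\geq1$ such that $u=h(b,\dots,b)$ is invertible.

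Replace $h$ by its component of weight $n$ for the $b$-grading. Then $u$ is a unit of $B$, the map $h$ sends $(Bb)^{\otimes n}$ to $B$, and $h$ vanishes on tensors of $b$-degree less than $n$. Evaluate $dh=0$ on tuples with one entry in the radical of $B$ and $n$ entries in $Bb$. Since $(Bb)^2=0$, only the two terms in which the former entry is multiplied with something can be non-zero. The resulting identities say that $h$ induces a map of $B$-bimodules $(Bb)^{\otimes_Bn}\to B$. As $b^{\otimes n}t=\sigma^n(t)b^{\otimes n}$, we obtain $ut=\sigma^n(t)u$ for all $t\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We have $\Lambda=\Lambda(B,\sigma)$, where $B=K[a]/(a^3)$ and $\sigma(a)=a+a^2$. Since $B$ is commutative and $\sigma^n(a)=a+na^2$, no positive power of $\sigma$ is inner. So \Fg\ fails by Lemma~\ref{lem:inner}.

For the radical filtration, $\gr\Lambda=K[a,b]/(a^3,b^2)$. The algebra $E(\gr\Lambda)$ has generators $\xi$, $\eta$, $x$ of degrees $1$, $1$, $2$, with $x$ central and with relations $\xi^2=0$ and $\eta\xi=-\xi\eta$. The filtration of the cochain algebra is finite in each degree, and gives a multiplicative spectral sequence from $E(\gr\Lambda)$ to $E(\Lambda)$.

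The classes $\xi$ and $x$ come from the quotient $K[a]/(a^3)$, and $\eta$ comes from $K[b]/(b^2)$. Both are also quotients of $\Lambda$, so the three generators lift to $E(\Lambda)$, with $\xi^2=0$ and $\xi x=x\xi$. Hence the spectral sequence collapses, and the monomials $\xi^\epsilon x^i\eta^j$ with $\epsilon\in\{0,1\}$ form a basis of $E(\Lambda)$.

Such a monomial is determined by its cohomological degree and its weight for the $b$-grading. So $\eta\xi$ and $\eta x$ are scalar multiples of $\xi\eta$ and $x\eta$, and the scalars can be read in $E(\gr\Lambda)$. Therefore $E(\Lambda)\cong E(\gr\Lambda)$. This is a finitely generated module over the central subalgebra $K[x,\eta^2]$, so \C3 holds.
\end{proof}

\begin{remark}
The complete intersection $K[a,b]/(a^3,b^2)$ satisfies \Fg; see for instance \cite{BO}. So Corollary~\ref{cor:invariance} is false in characteristic zero.
\end{remark}

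\begin{example}
Purity cannot be omitted from Theorem~\ref{thm:pure}. Let $B$ be the exterior algebra on $t,u,v,w$, and let $\sigma$ fix $u,v,w$ and send $t$ to $t+uvw$. Then $\Lambda=\Lambda(B,\sigma)$ is graded, with $t$ in degree $3$ and $u,v,w,b$ in degree $1$. No positive power of $\sigma$ preserves the ideal $(t)$, so \Fg\ fails by Lemma~\ref{lem:inner}.

For the radical filtration, $\gr\Lambda=B\otimes K[b]/(b^2)$ is Koszul. The spectral sequence above collapses, because $E(\gr\Lambda)$ is generated in degree one, and the induced filtration on each $E^n$ has a single step. Hence $E(\Lambda)\cong E(\gr\Lambda)$. The squares of the five generators are central, and \C3 holds.
\end{example}

\subsection{Condition \C4 is not sufficient for \C3}

We assume that $K$ contains a primitive fifth root of unity $\omega$. This loses nothing: for a general $K$, we can construct the algebra over $K(\omega)$ and regard it as a $K$-algebra, which does not change the ring $E$.

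\begin{thm}\label{thm:hundred}
Put $c=ab+\omega ba\in K\langle a,b\rangle$. The algebra
\[ \Lambda=K\langle a,b\rangle/(bc+cb,\ ac+ca-b^4,\ c^2,\ a^{10}) \]
is local of dimension $100$. Its Yoneda algebra is graded commutative and is not finitely generated. In particular, $\Lambda$ satisfies \C4 but not \C3.
\end{thm}

Give $a$, $b$, $c$ the degrees $3$, $2$, $5$. For a connected graded algebra $R$, possibly infinite dimensional, write $E(R)=\Ext^*_R(K,K)$. The \emph{excess} of a class of cohomological degree $n$ and weight $w$ is $w-5n$. It is additive under products.

We first construct $\Lambda$ from an Ore extension. Treating $c$ as a variable, define an automorphism $\sigma$ and a $\sigma$-derivation $\theta$ of $K\langle b,c\rangle$ by
\[ \sigma(b)=-\omega b,\quad\sigma(c)=-c,\quad\theta(b)=c,\quad\theta(c)=b^4,\quad\theta(uv)=\theta(u)v+\sigma(u)\theta(v). \]
We have
\begin{equation}\label{eq:theta}
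\theta(bc+cb)=(1-\omega)b^5,\qquad\theta(b^5)\equiv(1+\omega+\dots+\omega^4)\,b^4c=0\pmod{(bc+cb)}.
\end{equation}
So $\sigma$ and $\theta$ pass to $B=K\langle b,c\rangle/(bc+cb,b^5)$. Let $R=B[a;\sigma,\theta]$, in which $au=\sigma(u)a+\theta(u)$ for $u\in B$. It has a basis consisting of the $b^ic^ja^k$ with $i<5$. By the first equality in \eqref{eq:theta}, the relation $b^5=0$ follows from the other relations of $R$. Hence
\begin{equation}\label{eq:presentation}
R=K\langle a,b\rangle/(bc+cb,\ ac+ca-b^4),\qquad\text{where }c=ab+\omega ba.
\end{equation}

\begin{lem}\label{lem:regular}
The element $c^2$ is a central non-zero-divisor of $R$, and $a^{10}$ is a central non-zero-divisor of $R'=R/(c^2)$. The algebra $\Lambda=R'/(a^{10})$ is local of dimension $100$.
\end{lem}

\begin{proof}
The element $c^2$ is central in $B$ and fixed by $\sigma$, and $\theta(c^2)=b^4c-cb^4=0$. So it is central in $R$, and $R'$ is an Ore extension of $B/(c^2)$.

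Let $V\subseteq B/(c^2)$ be spanned by $b$, $c$, $b^4$, $b^3c$. The map $\theta$ sends each of these to a multiple of the next, and the last to zero. They are eigenvectors of $\sigma$, and their eigenvalues $-\omega$, $-1$, $\omega^4$, $\omega^3$ are distinct tenth roots of unity. Left multiplication by $a$ on the free right $K[a]$-module $VK[a]$ thus has a triangular matrix, whose diagonal entries are these eigenvalues multiplied by $a$. The matrix is diagonalisable over $K(a)$, so its tenth power is the scalar $a^{10}$. Hence $a^{10}$ commutes with $b$ and $c$.

The remaining assertions follow from the basis of $R$, since a finite dimensional connected graded algebra is local.
\end{proof}

\begin{lem}\label{lem:ER}
For every $n\geq1$, the space $E^n(R)$ has a basis of two classes, of excesses $-3$ and $-2$.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of $B$. The maps
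\[ \theta_n=\sum_{i=0}^{n-1}\sigma^{\otimes i}\otimes\theta\otimes1^{\otimes(n-1-i)}\colon\mathfrak m^{\otimes n}\to\mathfrak m^{\otimes n} \]
commute with the bar differential. Their transposes induce a map $\Theta\colon E(B)\to E(B)$ that preserves cohomological degrees, lowers weights by $3$, and satisfies $\Theta(gh)=\Theta(g)h+\sigma^*(g)\Theta(h)$.

The algebra $R$ is free as a right $B$-module. Right multiplication by $a$ gives an exact sequence
\[ 0\to R\otimes_BK\to R\otimes_BK\to K\to0. \]
The first map lifts to the induced bar resolution $R\otimes\mathfrak m^{\otimes\bullet}$ as the $R$-linear map
\[ 1\otimes\sigma^{\otimes n}(u)\mapsto a\otimes u-1\otimes\theta_n(u)\qquad(u\in\mathfrak m^{\otimes n}). \]
This is a chain map because $at-\theta(t)=\sigma(t)a$ for $t\in\mathfrak m$. We obtain a long exact sequence
\begin{equation}\label{eq:ore}
\cdots\to E^{n-1}(B)\to E^n(R)\to E^n(B)\xrightarrow{\ -(\sigma^*)^{-1}\Theta\ }E^n(B)\to\cdots
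\end{equation}
in which $E^{n-1}(B)\to E^n(R)$ raises weights by $3$ and $E^n(R)\to E^n(B)$ preserves them.

The algebra $B$ is the tensor product of $K[b]/(b^5)$ and $K[c]$, twisted by the sign that makes $b$ and $c$ anticommute. By \cite{BO}, $E(B)$ is the correspondingly twisted graded tensor product of the two Yoneda algebras. So it has generators $\beta$, $\gamma$, $z$, of degrees $1$, $1$, $2$ and weights $2$, $5$, $10$, with relations
\[ \beta^2=\gamma^2=0,\qquad\beta\gamma=\gamma\beta,\qquad z\beta=\beta z,\qquad z\gamma=-\gamma z. \]
Here $z$ is dual to $b^5$, so $\sigma^*(z)=(-\omega)^5z=-z$.

Comparing weights gives $\Theta(\beta)=0$, $\Theta(\gamma)=\lambda\beta$ and $\Theta(z)=\mu\beta\gamma$ for scalars $\lambda$ and $\mu$. By \eqref{eq:presentation}, $E^1(R)$ has no class of weight $5$ and $E^2(R)$ has none of weight $10$. Hence \eqref{eq:ore} forces $\lambda\neq0$ and $\mu\neq0$. Since $z$ anticommutes with $\beta\gamma$, we find
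\[ \Theta(z^k)=\sum_{i=0}^{k-1}(-z)^i\,\mu\beta\gamma\,z^{k-1-i}=k\mu\,\beta\gamma z^{k-1},\qquad\Theta(\gamma z^k)=\lambda\beta z^k,\qquad\Theta(\beta E(B))=0. \]
As $\car K=0$, the kernel of $\Theta$ is $K\oplus\beta E(B)$ and its image is $\beta E(B)$, which is stable under $\sigma^*$.

In \eqref{eq:ore}, the kernel contributes to $E^{2k+1}(R)$ and $E^{2k+2}(R)$ the classes $\beta z^k$ and $\beta\gamma z^k$, of weights $10k+2$ and $10k+7$. The cokernel has the $z^k$ and $\gamma z^k$ as a basis, and contributes classes of weights $10k+3$ and $10k+8$ in the same two degrees. The excesses are as stated.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $P$ be a connected graded algebra such that all excesses in $E(P)$ lie between $-3$ and $0$. Let $g\in P$ be a homogeneous central non-zero-divisor of degree $w\geq10$, and put $\bar P=P/(g)$. Then $E(\bar P)$ has a central non-zero-divisor $x$, of degree $2$ and excess $w-10$, such that $E(\bar P)/(x)\cong E(P)$ as bigraded algebras.
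\end{lem}

\begin{proof}
We use the standard change of rings sequence. Since $g$ is a central non-zero-divisor, the homology of $\bar P\otimes^{\mathbf L}_P\bar P$ is the bimodule $\bar P$ in homological degrees $0$ and $1$, the second copy being shifted by $w$. The truncation triangle defines a class in $\HH^2(\bar P)$. Its image $x\in E^2(\bar P)$ is central and has weight $w$. Tensoring the triangle with $K$ and taking maps to $K$ gives an exact sequence
\[ \cdots\to E^{n-2}(\bar P)\xrightarrow{\ x\ }E^n(\bar P)\to E^n(P)\xrightarrow{\ \partial\ }E^{n-1}(\bar P)\to\cdots \]
in which the middle map is the natural algebra map and $\partial$ lowers weights by $w$.

By induction on $n$, all excesses in $E^n(\bar P)$ are at least $-3$. The map $\partial$ lowers the excess by $w-5\geq5$, so it is zero. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hundred}]
The first assertion is in Lemma~\ref{lem:regular}. By Lemma~\ref{lem:ER}, we can apply Lemma~\ref{lem:quotient} to $c^2\in R$, which has degree $10$. This gives $E(R')=K[x]\oplus M$, where $x$ is central of degree $2$ and excess $0$, and $M$ is spanned by classes of excesses $-2$ and $-3$. A product of two such classes has excess at most $-4$, so $M^2=0$. Hence $E(R')$ is graded commutative.

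Now apply Lemma~\ref{lem:quotient} to $a^{10}\in R'$, which has degree $30$. We obtain a central non-zero-divisor $y\in E^2(\Lambda)$ of excess $20$ with $E(\Lambda)/(y)\cong E(R')$. All excesses in the ideal $(y)$ are at least $17$. So the classes of excess at most $0$ span a subalgebra of $E(\Lambda)$ that maps isomorphically onto $E(R')$. Therefore
\[ E(\Lambda)\cong E(R')\otimes K[y], \]
and this algebra is graded commutative.

Its quotient $E(R)$ is infinite dimensional, and any two of its classes of positive degree have product zero, by Lemma~\ref{lem:ER}. So $E(R)$ is neither finitely generated nor Noetherian, and the same is true of $E(\Lambda)=Z$.
\end{proof}

\end{document}
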